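\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathbf e}
\newcommand{\rL}{\mathrm L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fc}{\mathrm{fc}}
\newenvironment{clproof}[1]{\par\noindent\emph{Proof of Claim #1.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Wreath products that are C$^*$-superrigid but not W$^*$-superrigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
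\noindent
By applying covering space theory to a space of irreducible representations, we show that $(\Z\wr\Gamma)\times C$ is determined by its reduced C$^*$-algebra whenever $\Gamma$ is a countable nonabelian free group and $C$ is a countable torsion-free abelian group. None of these groups is determined by its von Neumann algebra.

This gives a short proof of the theorem of Ariza Mej\'ia, Chifan and Fern\'andez Quero that continuum many nonamenable groups are C$^*$-superrigid without being W$^*$-superrigid. The proof uses no W$^*$-superrigidity theorem.
\end{abstract}

\section{Introduction}

Let $G$ be a countable discrete group. The left translations $(u_g)_{g\in G}$ of $\ell^2G$ generate a C$^*$-algebra $C_r^*(G)$ and a von Neumann algebra $\rL(G)$. One calls $G$ \emph{C$^*$-superrigid} if it is isomorphic to every group $H$ with $C_r^*(H)\cong C_r^*(G)$, and \emph{W$^*$-superrigid} if it is isomorphic to every group $H$ with $\rL(H)\cong\rL(G)$. The $*$-isomorphisms here need not preserve the canonical traces.

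Among amenable groups the two notions are far apart. All infinite abelian groups have the same von Neumann algebra, and so do all infinite amenable icc groups \cite{Con76}. On the other hand, torsion-free abelian groups are C$^*$-superrigid \cite{Sc74}, as are various nilpotent and crystallographic groups \cite{ER18,CLMW25}.

Among nonamenable groups, W$^*$-superrigidity was discovered by Ioana, Popa and Vaes \cite{IPV13}. Beginning with \cite{CI18}, C$^*$-superrigid examples were obtained by passing to von Neumann algebras and reconstructing the group there. Free groups themselves are not C$^*$-superrigid \cite{CHS26}. The following theorem separates the two notions in this setting.

\begin{thm}[{\cite[Theorem 1.1]{AMCFQ26}}]\label{thm:main}
There are $2^{\aleph_0}$ pairwise nonisomorphic countable nonamenable groups that are C$^*$-superrigid and fail to be W$^*$-superrigid.
\end{thm}

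\noindent The groups in \cite{AMCFQ26} are infinite direct sums of amalgams of the property (T) wreath-like products of \cite{CIOS23}. The proof combines a W$^*$-superrigidity theorem for the summands, a product rigidity theorem and the Baum--Connes conjecture. Earlier, Chifan, Fern\'andez Quero and Tan treated products $C\times W$, with $C$ torsion-free abelian and $W$ a property (T) wreath-like product \cite[Corollary D]{CFQT24}. That result, which they introduce in the setting of trace-preserving isomorphisms, also rests on a reconstruction of $W$ from a von Neumann algebra.

\subsection{Main results}

We derive Theorem \ref{thm:main} from a statement about ordinary wreath products.

\begin{thm}\label{thm:wreath}
Let $\Gamma$ be a countable nonabelian free group and let $C$ be a countable torsion-free abelian group, possibly trivial. Then $G=(\Z\wr\Gamma)\times C$ is C$^*$-superrigid and not W$^*$-superrigid.
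\end{thm}

\noindent Here is the idea when $C$ is trivial, so that $C_r^*(G)=C(\T^\Gamma)\rtimes_r\Gamma$. A nontrivial configuration $x\in\T^\Gamma$ tending to $1$ at infinity gives an irreducible representation that contains the compact operators. These representations form a space whose fundamental group is $\Z\wr\Gamma$. Given any $H$ with the same C$^*$-algebra, we describe the same space in terms of the amenable radical $N$ of $H$. Comparing the two descriptions gives $H/N\cong\Gamma$ and a module map $N\to\Z\Gamma$. This map is injective by a degree argument, and surjective because left ideals in free group algebras are free.

The outside results we need are listed in Theorems \ref{thm:fir} and \ref{thm:quoted}. Only one comes from deformation/rigidity theory, namely the normalizer theorem of Popa and Vaes. It serves to show that $N$ is abelian and is sent to scalars in $C_r^*(\Gamma)$.

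Our groups are icc when $C$ is trivial. The other members of our continuum have infinite center, unlike the groups in \cite{AMCFQ26}. We also do not describe the individual $*$-isomorphisms, as other results of that paper do.

Several ingredients have precedents. The abelian direct factor is taken from \cite{CFQT24}, and the use of traces to control the amenable radical follows \cite{CI18,AMCFQ26}. Algebraic data were recovered from the topology of a spectrum in \cite{CLMW25,BT22}. Homoclinic groups of algebraic actions were introduced by Lind and Schmidt \cite{LS99}, and Bell \cite{Be26} used the compact operators coming from a single lamp of a wreath product for another purpose.

\paragraph{Outline of the paper.} Section \ref{sec:modules} contains two elementary lemmas on modules. Section \ref{sec:algebras} recalls the operator algebraic background and constructs the space of representations. Theorems \ref{thm:wreath} and \ref{thm:main} are proved in Section \ref{sec:proof}.

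\section{Preliminaries on modules}\label{sec:modules}

\subsection{Homoclinic groups}

Let $Q$ be a countably infinite torsion-free group and $M$ a countable $Q$-module. The group $Q$ acts on the compact dual $\widehat M$ by $(gy)(m)=y(g^{-1}m)$. We write $\widehat M$ multiplicatively, fix a compatible translation invariant metric $d$ on it, and put $\ee(t)=e^{2\pi it}$.

\begin{defn}
A character $y\in\widehat M$ is \emph{homoclinic} if $gy\to1$ as $g\to\infty$. It is \emph{finitary} if, for each $m\in M$, we have $y(gm)=1$ for all but finitely many $g$. Let $\Delta(M)$ be the group of homoclinic characters, with the metric $d_\infty(y,y')=\sup_g d(gy,gy')$. Let $\Delta^\circ(M)$ be the path component of $1$. For $S\subset\Delta(M)$ we write $S^\times=S\setminus\{1\}$.
\end{defn}

\noindent Convergence in $\Delta(M)$ is uniform convergence on each orbit $Qm$, and $Q$ acts by isometric automorphisms. Since compact sets are totally bounded,
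\begin{equation}\label{eq:uniform}
gy\to1\text{ in }\widehat M\text{ as }g\to\infty,\quad\text{uniformly for $y$ in a compact subset of }\Delta(M).
\end{equation}
Let $V(M)$ be the vector space of additive maps $\phi\colon M\to\R$ such that $\phi(gm)\to0$ as $g\to\infty$ for every $m$, again with uniform convergence on orbits. Its integer-valued elements form a $Q$-module $M^\vee$. The formula
\begin{equation}\label{eq:alpha}
\alpha_w(m)=\sum_{g\in Q}w(g^{-1}m)\,g
\end{equation}
gives a bijection $w\mapsto\alpha_w$ from $M^\vee$ onto $\operatorname{Hom}_Q(M,\Z Q)$, and $\alpha_{hw}(m)=\alpha_w(m)h^{-1}$.

\begin{lem}\label{lem:top}
The following hold.
\begin{enumerate}
\item[(a)] $Q$ acts freely on $\Delta(M)^\times$, and $\Delta(M)^\times\to\Delta(M)^\times/Q$ is a covering map.
\item[(b)] $\Delta^\circ(M)=\ee(V(M))$. Winding numbers give an isomorphism of $Q$-modules $\pi_1(\Delta^\circ(M))\cong M^\vee$, under which $w$ corresponds to the loop $t\mapsto\ee(tw)$.
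\item[(c)] If $\Delta^\circ(M)\neq\{1\}$, then $\Delta^\circ(M)^\times$ is path connected, and its inclusion into $\Delta^\circ(M)$ is an isomorphism on $\pi_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $y\neq1$, then $d_\infty(gy,y)\geq d(gy,y)\to d(1,y)>0$. So the stabilizer of $y$ is finite, hence trivial, and a small ball around $y$ is disjoint from its translates.

(b) Clearly $\ee(V(M))\subset\Delta^\circ(M)$. Given a path $y_t$ starting at $1$, write $y_t(m)=\ee(\phi_t(m))$ with $\phi_t(m)$ continuous in $t$ and $\phi_0=0$. Each $\phi_t$ is additive, by uniqueness of lifts. By \eqref{eq:uniform}, $\phi_t(gm)\to0$ uniformly in $t$ as $g\to\infty$. Hence $\phi_t$ is a path in $V(M)$, which proves the first assertion. If $y_t$ is a loop, then $\phi_1\in M^\vee$ records the winding numbers of the loops $y_t(m)$, so it is a homotopy invariant. By convexity of $V(M)$, the loop is homotopic to $\ee(t\phi_1)$.

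(c) Let $\mathbb D$ be a closed disc of dimension $1$ or $2$, and let $\varphi\colon\mathbb D\to\Delta^\circ(M)$ be a continuous map that avoids $1$ on $\partial\mathbb D$. It suffices to deform $\varphi$, relative to $\partial\mathbb D$, into a map that avoids $1$. Take a path $y_t$ from $y_0=1$ to $y_1\neq1$. Take a continuous $\eta\colon\mathbb D\to[0,1]$ that is $0$ on $\partial\mathbb D$ and $1$ on an open set $U\supset\varphi^{-1}(1)$. For $g\in Q$, the map
\[
\varphi_g(s)=\varphi(s)\cdot gy_{\eta(s)}
\]
is homotopic to $\varphi$ relative to $\partial\mathbb D$. Let $g\to\infty$ and apply \eqref{eq:uniform}. On $\mathbb D\setminus U$, the map $\varphi$ is bounded away from $1$ in $\widehat M$ and $\varphi_g\to\varphi$ uniformly. On $U$, we have $g^{-1}\varphi_g(s)\to y_1$ uniformly. So $\varphi_g$ avoids $1$ for large $g$.
\end{proof}

\subsection{Left ideals in free group rings}

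\begin{thm}[\cite{Coh64,Le69}]\label{thm:fir}
If $\Gamma$ is a free group and $k$ is a field, then $k\Gamma$ has no zero divisors and each of its left ideals is a free module.
\end{thm}

\noindent In particular, $ab=1$ implies $ba=1$ in $k\Gamma$. Below, $L_\Gamma=\Z\otimes_{\Z\Gamma}L$ denotes the coinvariants.

\begin{lem}\label{lem:ideal}
Let $\Gamma$ be a free group and $L$ a nonzero left ideal of $\Z\Gamma$. Assume that:
\begin{enumerate}
\item[(i)] every module map $L\to\Z\Gamma$ is right multiplication by an element of $\Z\Gamma$;
\item[(ii)] for each prime $p$, every module map $L\to(\Z/p)\Gamma$ lifts to a module map $L\to\Z\Gamma$;
\item[(iii)] $\dim_\Q(L_\Gamma\otimes\Q)\leq1$.
\end{enumerate}
Then $L=\Z\Gamma$.
\end{lem}

\begin{proof}
The left ideal $\Q L$ of $\Q\Gamma$ is free, and its rank is $1$ by (iii). Write $\Q L=\Q\Gamma f$, where $f\in\Z\Gamma$ has coprime coefficients. The rings $(\Z/p)\Gamma$ have no zero divisors, so the proof of Gauss's lemma gives $L\subset\Z\Gamma f$. By (i), the map $af\mapsto a$ on $L$ is right multiplication by some $r\in\Z\Gamma$. Choose an integer $m\geq1$ with $mf\in L$. Then $m=mfr$, so $rf=fr=1$ and $m=r(mf)\in L$.

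Fix a prime $p$ and let $\overline L$ be the image of $L$ in $(\Z/p)\Gamma$. It is nonzero, since otherwise division by $p$ would contradict (i). Being free, $\overline L$ maps onto $(\Z/p)\Gamma$. By (ii) and (i), this surjection is right multiplication by some $s\in(\Z/p)\Gamma$. So $as=1$ for some $a\in\overline L$, and $1=sa\in\overline L$. Thus $L+p\Z\Gamma=\Z\Gamma$ for every $p$. The abelian group $\Z\Gamma/L$ is therefore divisible and annihilated by $m$, so it vanishes.
\end{proof}

\section{Preliminaries on operator algebras}\label{sec:algebras}

\subsection{Known results}

The \emph{amenable radical} of a group $K$ is its largest amenable normal subgroup. We write $K^{\fc}$ for the subgroup of elements with finite conjugacy class. Comparing Fourier coefficients shows that the center of $C_r^*(K)$ lies in $C_r^*(K^{\fc})$. So the center equals $C_r^*(K^{\fc})$ when $K^{\fc}$ is central in $K$.

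\begin{thm}\label{thm:quoted}
Let $K$ be a countable group and $F$ a countable nonabelian free group.
\begin{enumerate}
\item[(a)] \emph{\cite[Theorem 4.1]{BKKO17}} Every tracial state on $C_r^*(K)$ vanishes on $u_k$ for all $k$ outside the amenable radical.
\item[(b)] \emph{\cite{PiV82,BO08}} The only projections in $C_r^*(F)$ are $0$ and $1$. The algebra $C_r^*(F\times F)$ and its C$^*$-subalgebras are exact.
\item[(c)] \emph{\cite[Theorem 1.6]{PoV14}} Let $F$ act on an abelian tracial von Neumann algebra $\mathcal A$, preserving the trace. Let $\mathcal P\subset\mathcal A\rtimes F$ be an amenable von Neumann subalgebra that is regular, meaning that its unitary normalizer generates $\mathcal A\rtimes F$. Then a corner of $\mathcal P$ embeds into $\mathcal A$ in the sense of Popa. In particular, $\mathcal P$ has a nonzero abelian projection, and it has a minimal projection if $\mathcal A=\C$.
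\item[(d)] \emph{\cite{Ka69,Sm72}} If $\rL(K)$ has a nonzero abelian projection, then $K^{\fc}$ has finite index in $K$ and has finite commutator subgroup.
\item[(e)] \emph{\cite{Sc74}} If $C,C'$ are countable abelian groups, $C$ is torsion-free and $C_r^*(C)\cong C_r^*(C')$, then $C\cong C'$.
\end{enumerate}
\end{thm}

\noindent Let $M$ be the amenable radical of $K$. A homomorphism $y\colon M\to\T$ induces a representation $\sigma_y$ of $C_r^*(K)$ on $\ell^2(K/M)$. It is the GNS representation of the extension of $y$ by zero. If $M$ is abelian and $E\colon C_r^*(K)\to C_r^*(M)=C(\widehat M)$ is the canonical faithful conditional expectation, then
\begin{equation}\label{eq:diag}
\sigma_y(f)\delta_g=f(gy)\delta_g,\qquad \langle\sigma_y(b)\delta_g,\delta_g\rangle=E(b)(gy)
\end{equation}
for $f\in C(\widehat M)$, $b\in C_r^*(K)$ and $g\in K/M$. Hence the $\sigma_y$ separate the elements of $C_r^*(K)$ when $y$ runs over a dense subset of $\widehat M$.

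\subsection{Quotients isomorphic to a free group C\texorpdfstring{$^*$}{*}-algebra}

\begin{lem}\label{lem:quot}
Let $K$ be a countable group with amenable radical $M$, let $F$ be a countable nonabelian free group, and let $q\colon C_r^*(K)\to C_r^*(F)$ be a surjective $*$-homomorphism. Then $q(u_m)=\chi(m)1$ for all $m\in M$, where $\chi\colon M\to\T$ is a $K$-invariant homomorphism. The group $K/M$ is infinite and torsion-free, and $\ker q$ is the closed ideal generated by the elements $u_m-\chi(m)1$.
\end{lem}

\begin{proof}
Let $\tau$ be the trace of the factor $\rL(F)$. The subalgebra $\mathcal P=q(C_r^*(M))''$ is amenable and regular, so it has a minimal projection $p$. The supremum of all minimal projections of $\mathcal P$ of trace $\tau(p)$ is fixed by the normalizer, and hence equals $1$. So $\mathcal P$ is finite dimensional. It therefore lies in $C_r^*(F)$, and Theorem \ref{thm:quoted}(b) gives $\mathcal P=\C$. This defines $\chi$ and shows that $K/M$ is infinite.

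By Theorem \ref{thm:quoted}(a), $\tau\circ q$ is the extension of $\chi$ by zero, so $\ker q=\ker\sigma_\chi$. If $k\notin M$ had a positive power in $M$, then $q(u_k)$ would be a nonscalar unitary with finite spectrum, contrary to Theorem \ref{thm:quoted}(b). So $K/M$ is torsion-free.

The last assertion is a standard use of exactness. The unitaries $q(u_k)\otimes\overline{q(u_k)}\in C_r^*(F\times F)$ represent $K/M$ and have trace $1_M(k)$. They generate a copy of $C_r^*(K/M)$, which is thus exact. By Fell absorption, $\Theta(u_k)=u_k\otimes u_{kM}$ defines an embedding of $C_r^*(K)$ into $C_r^*(K)\otimes_{\min}C_r^*(K/M)$. Let $I\subset\ker q$ be the ideal in the statement and $\kappa$ a representation with kernel $I$. Then $(\kappa\otimes\mathrm{id})\Theta$ is induced from $\kappa|_M$, so it is a multiple of $\sigma_\chi$. For $b\in\ker q$, exactness gives $\Theta(b)\in I\otimes_{\min}C_r^*(K/M)$. An approximate unit $(e_j)$ of the $K$-invariant ideal $\ker\chi\subset C_r^*(M)$ is also one for $I$. Hence $\Theta(e_jb)=(e_j\otimes1)\Theta(b)\to\Theta(b)$, and $b=\lim e_jb\in I$.
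\end{proof}

\subsection{A space of irreducible representations}\label{sec:omega}

In this subsection, $K$ is a countable group whose amenable radical $M$ is abelian, and $Q=K/M$ is infinite and torsion-free. Put $B=C_r^*(K)$ and fix an invariant $\chi\in\widehat M$. Let $J$ be the closed ideal of $B$ generated by the elements $u_m-\chi(m)1$. Let $J_0$ be the algebraic ideal of $B$ generated by $D=C_c(\widehat M\setminus\{\chi\})$. It is dense in $J$.

The ideal $J_0$ is the smallest ideal of $B$ that is dense in $J$, as in Pedersen's construction \cite{Pe66}. Indeed, let $I$ be another one and let $f\in D$. Choose $f'\in D$ with $f'f=f$, and $b\in I$ with $\|f'-b\|<1$. Then $f=(1-f'+b)^{-1}bf\in I$.

Suppose that $\sigma$ is a representation of $B$ such that $\sigma(J)$ is nonzero and consists of compact operators. Call $\psi\in\widehat M\setminus\{\chi\}$ a \emph{weight} of $\sigma$ if it is an eigencharacter of $\sigma|_M$. By the spectral theorem for compact operators, weights exist, their eigenspaces are finite dimensional, and they can accumulate only at $\chi$. Thus $\sigma(J_0)$ consists of finite rank operators, and the projection onto each weight space is $\sigma(f)$ for some $f\in D$ with $0\leq f\leq1$.

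\begin{defn}
Let $\Omega(B,J)$ be the set of equivalence classes of irreducible representations $\sigma$ of $B$ such that $\sigma(J)$ is nonzero and consists of compact operators. Give it the weakest topology for which the functions $\sigma\mapsto\Tr\sigma(b)$, $b\in J_0$, are continuous. A point $\sigma$ is \emph{tracial} if $\Tr\circ\,\sigma$ is a pointwise limit on $J_0$ of positive multiples of tracial states of $B$. It is \emph{$K$-free} if $\sigma\cong\sigma_{\chi y}$ for some $y\in\Delta(M)^\times$.
\end{defn}

\noindent The space $\Omega(B,J)$ and its tracial points depend only on the pair $(B,J)$. The next proposition lets us recognize the $K$-free points without reference to $K$, in the cases we need.

\begin{prop}\label{prop:omega}
The following hold.
\begin{enumerate}
\item[(a)] The map $y\mapsto\sigma_{\chi y}$ induces a homeomorphism from $\Delta(M)^\times/Q$ onto the set of $K$-free points of $\Omega(B,J)$.
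\item[(b)] A point $\sigma$ is $K$-free if and only if $\Tr\sigma(fu_k)=0$ for all $f\in D$ and $k\in K\setminus M$.
\item[(c)] The set of $K$-free points is a union of path components.
\item[(d)] If $y\neq1$ is finitary, then $\sigma_{\chi y}$ is tracial. Every tracial point is $K$-free.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $y\in\Delta(M)^\times$. The characters $\chi\cdot gy$ are distinct and tend to $\chi$. So \eqref{eq:diag} shows that $\sigma_{\chi y}$ is irreducible, that it belongs to $\Omega(B,J)$, and that its class determines and is determined by the orbit $Qy$. For $b=\sum_ib_if_ib_i'\in J_0$, with $f_i\in D$, put $\tilde b=\sum_if_iE(b_i'b_i)\in D$. Then
\begin{equation}\label{eq:trace}
\Tr\sigma_{\chi y}(b)=\sum_{g\in Q}\tilde b(\chi\cdot gy).
\end{equation}
The topology on the $K$-free points is therefore that of vague convergence of the counting measures $\nu_y$ of the orbits $Qy$, on the space $\widehat M\setminus\{1\}$. In particular it is metrizable. Locally in $y$, only finitely many terms of \eqref{eq:trace} are nonzero, so our map is continuous.

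Conversely, suppose that $\nu_{y_j}\to\nu_y$. After translating the $y_j$ by elements of $Q$, we may assume that $y_j\to y$ in $\widehat M$. Take $\varepsilon>0$ different from all the numbers $d(gy,1)$, and put $T=\{\psi:d(\psi,1)\geq\varepsilon\}$. For large $j$ we have $\nu_{y_j}(T)=\nu_y(T)$, and $gy_j\in T$ for each of the finitely many $g$ with $gy\in T$. For all other $g$, both $gy$ and $gy_j$ then lie outside $T$. Hence $\limsup_jd_\infty(y_j,y)\leq2\varepsilon$, and $y_j\to y$ in $\Delta(M)$.

(b) We first note that
\begin{equation}\label{eq:stab}
\sigma\in\Omega(B,J)\text{ is $K$-free as soon as one of its weights has stabilizer $M$ in $K$.}
\end{equation}
Indeed, let $\chi y$ be such a weight and $\xi$ a unit eigenvector. The function $k\mapsto\langle\sigma(u_k)\xi,\xi\rangle$ is the extension of $\chi y$ by zero, so $\sigma\cong\sigma_{\chi y}$. The weights $\chi\cdot gy$ are distinct and accumulate only at $\chi$, so $y$ is homoclinic.

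The condition in (b) is necessary by \eqref{eq:diag}. Assume that it holds, and let $\sigma(f)$ be the projection onto a weight space. Suppose that $k\notin M$ fixes this weight, and let $U$ be the restriction of $\sigma(u_k)$ to the weight space. No positive power of $k$ lies in $M$, so $\Tr U^j=\Tr\sigma(fu_{k^j})=0$ for all $j\geq1$. This is impossible for a unitary matrix, and \eqref{eq:stab} applies.

(c) Let $\sigma^t$ be a path in $\Omega(B,J)$. The set of $t$ for which $\sigma^t$ is $K$-free is closed, by (b). To see that it is open, take $s$ in this set. Choose $f\in D$, $0\leq f\leq1$, such that $\sigma^s(f)$ is a rank one projection. On an interval $I$ around $s$ we have $\Tr\sigma^t(f-f^2)<2/9$, so the spectrum of $\sigma^t(f)$ avoids $[1/3,2/3]$. Let $f_1=\varphi\circ f\in D$, where $\varphi$ is continuous, equal to $0$ on $[0,1/3]$ and equal to $1$ on $[2/3,1]$.

For $t\in I$, the operator $\sigma^t(f_1)$ is a projection, and it has rank one by continuity of the trace. Its range is thus the eigenspace of a single weight $\psi_t$. The number $|\Tr\sigma^t(f_1u_k)|$ equals $1$ if $k$ fixes $\psi_t$, and $0$ otherwise. By continuity it is constant on $I$. So every $\psi_t$ has stabilizer $M$, and \eqref{eq:stab} applies.

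(d) As $y$ is finitary, $\omega\mapsto y_\omega=\prod_{g\in\omega}gy$ is a continuous equivariant map from the space $\{0,1\}^Q$ of subsets of $Q$ to $\widehat M$. Let $\omega$ contain each element of $Q$ independently with probability $\varepsilon$, and let $\mu_\varepsilon$ be the law of $\chi y_\omega$. This measure is invariant, so $\tau_\varepsilon=\mu_\varepsilon\circ E$ is a tracial state on $B$. For $b\in J_0$ we have $\tau_\varepsilon(b)=\int\tilde b\,d\mu_\varepsilon$.

The function $\omega\mapsto\tilde b(\chi y_\omega)$ vanishes near the empty set. So there is a finite $S\subset Q$ such that it vanishes whenever $\omega\cap S=\emptyset$. The event $|\omega\cap S|\geq2$ has probability $O(\varepsilon^2)$. For $g\in S$, the event $\omega\cap S=\{g\}$ has probability $\varepsilon+O(\varepsilon^2)$, and conditionally on it $\omega$ converges in law to $\{g\}$ as $\varepsilon\to0$. Therefore
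\[
\lim_{\varepsilon\to0}\varepsilon^{-1}\tau_\varepsilon(b)=\sum_{g\in S}\tilde b(\chi\cdot gy)=\Tr\sigma_{\chi y}(b).
\]
Finally, every tracial state vanishes on $fu_k$ for $f\in D$ and $k\notin M$, by Theorem \ref{thm:quoted}(a). So tracial points are $K$-free by (b).
\end{proof}

\section{C\texorpdfstring{$^*$}{*}-superrigidity results for wreath products}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
If $U$ is a countably infinite abelian group, then $\widehat U$ is a standard probability space without atoms. So $\rL(U\wr\Gamma)=L^\infty(\widehat U^{\,\Gamma})\rtimes\Gamma$ does not depend on $U$, as is well known. Taking $U=\bigoplus_{\mathbb N}\Z/2$, we see that the torsion-free group $G$ has the same von Neumann algebra as a group with torsion. Thus $G$ is not W$^*$-superrigid.

We now fix notation for the proof of C$^*$-superrigidity. Write $G=A\rtimes\Gamma$, where $A=\Z\Gamma\oplus C$ is the amenable radical, and put $X=\widehat A=\T^\Gamma\times\widehat C$. The invariant points of $X$ form the subgroup $X^\Gamma=\T\times\widehat C$. The group $\Delta(A)$ consists of the $x\in\T^\Gamma$ with $x_g\to1$. It is path connected and locally path connected. The module $A^\vee$ is free of rank one, and its $\Z$-basis indexed by $\Gamma$ corresponds to the coordinate circles.

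Suppose that $B=C_r^*(G)=C_r^*(H)$, with canonical unitaries $(u_g)_{g\in G}$ and $(v_h)_{h\in H}$. The group $H$ is countable because $B$ is separable. Let $N$ be its amenable radical and $\Lambda=H/N$. We write $\sigma_x$ for representations induced from $A$, and $\rho_y$ for those induced from $N$. Since $G^{\fc}=C$, the center of $B$ is $C(\widehat C)$, and $\widehat C$ is connected.

For $z\in X^\Gamma$, the representation $\sigma_z$ maps $B$ onto $C_r^*(\Gamma)$. Apply Lemma \ref{lem:quot} to both $G$ and $H$. It shows that $\Lambda$ is infinite and torsion-free, and that $\sigma_z(v_n)=\chi_z(n)1$ for an $H$-invariant homomorphism $\chi_z\colon N\to\T$. It also shows that $J_z=\ker\sigma_z$ is generated both by the elements $u_a-z(a)1$, $a\in A$, and by the elements $v_n-\chi_z(n)1$, $n\in N$.

\begin{claim}\label{cl:abelian}
The group $N$ is abelian.
\end{claim}

\begin{clproof}{\ref{cl:abelian}}
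By Theorem \ref{thm:quoted}(a) for $G$, the canonical trace of $H$ has the form $\mu\circ E$ for an invariant probability measure $\mu$ on $X$. Hence $\rL(H)=L^\infty(X,\mu)\rtimes\Gamma$, and $\rL(N)$ is a regular amenable subalgebra. By Theorem \ref{thm:quoted}(c) and (d), the group $N_1=N^{\fc}$ has finite index in $N$ and has finite commutator subgroup. A nontrivial finite normal subgroup of $H$ would give a nontrivial central projection in $B$. So $N_1$ is abelian. It suffices to show that $N_1$ is central in $N$, because then $N=N^{\fc}=N_1$.

Let $z\in X^\Gamma$, let $x\in\Delta(A)$ be finitary, and put $\sigma=\sigma_{zx}$. The operator $\sigma(b)-\sigma_z(b)$ has finite rank for $b=u_g$, so it is compact for all $b\in B$. In particular $\sigma(v_n)-\chi_z(n)1$ is compact for $n\in N$. Hence $\sigma|_{N_1}$ is diagonalizable, and each eigencharacter other than $\chi_z|_{N_1}$ has finite multiplicity.

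Suppose that some $n\in N$ moves an eigencharacter $\psi$. Then $\psi\neq\chi_z|_{N_1}$. The orbit $H\psi$ is infinite, since $G$ is nonamenable and so $B$ has no nonzero finite dimensional representation. The subgroup $H_1\leq H$ acting trivially on $N/N_1$ has finite index, so $H_1\psi$ is infinite too. For $h\in H_1$ we have $nh\psi=hn\psi\neq h\psi$. This gives an infinite orthonormal family of eigenvectors $\xi$ with $\sigma(v_n)\xi\perp\xi$, which contradicts the compactness of $\sigma(v_n)-\chi_z(n)1$.

Thus $\sigma(v_n)$ commutes with $\sigma(N_1)$ for all $n\in N$. The points $zx$ are dense in $X$, so these representations separate $B$, and $N_1$ is central in $N$.
\end{clproof}

\noindent Section \ref{sec:omega} now applies to $(G,A,z)$ and to $(H,N,\chi_z)$. Both give the same space $\Omega(B,J_z)$.

\begin{claim}\label{cl:cover}
For each $z\in X^\Gamma$ there are an isomorphism $\Lambda\cong\Gamma$ and an equivariant homeomorphism $\Psi_z\colon\Delta^\circ(N)^\times\to\Delta(A)^\times$ such that $\rho_{\chi_zy}\cong\sigma_{z\Psi_z(y)}$. Moreover, $\Delta^\circ(N)$ contains every finitary character of $N$.
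\end{claim}

\begin{clproof}{\ref{cl:cover}}
Let $P\subset\Omega(B,J_z)$ be the set of $G$-free points. By Lemma \ref{lem:top}(c) and Proposition \ref{prop:omega}(a) and (c), it is a path component. For $0<t\leq1/2$, let $x_t\in\Delta(A)$ have coordinate $\ee(t)$ at the identity and $1$ elsewhere. By Proposition \ref{prop:omega}(d), the point $\sigma_{zx_t}\in P$ is tracial, hence $H$-free. By Proposition \ref{prop:omega}(c), every point of $P$ is $H$-free. Therefore
\[
S=\{y\in\Delta(N)^\times:\rho_{\chi_zy}\in P\}
\]
is a covering space of $P$ with $S/\Lambda=P$. It is a union of path components of $\Delta(N)^\times$, and $\Lambda$ permutes them transitively.

Lift the path $\sigma_{zx_t}$ to a path $y_t$ in $S$. By \eqref{eq:trace} for $G$, we have $\Tr\sigma_{zx_t}(b)\to0$ as $t\to0$, for all $b\in J_0$. By \eqref{eq:trace} for $H$, the orbit of $y_t$ eventually avoids any given compact subset of $\widehat N\setminus\{1\}$. This says that $d_\infty(y_t,1)\to0$, so $y_t\in\Delta^\circ(N)$. By Lemma \ref{lem:top}(c), $\Delta^\circ(N)^\times$ is a path component of $\Delta(N)^\times$. Since it is $\Lambda$-invariant, it equals $S$. If $y\neq1$ is a finitary character of $N$, then $\rho_{\chi_zy}$ is tracial, hence $G$-free, and so $y\in S$.

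We now have two path connected regular coverings of the locally path connected space $P$, namely $\Delta(A)^\times$ and $S$. Their deck groups are $\Gamma$ and $\Lambda$. By Lemma \ref{lem:top}, they correspond to two \emph{abelian} normal subgroups of $\pi_1(P)$. Neither $\Gamma$ nor $\Lambda$ has a nontrivial abelian normal subgroup, so each of the two subgroups is contained in the other. The coverings are therefore isomorphic, which proves the claim.
\end{clproof}

\noindent Use one choice of $z$ to identify $\Lambda$ with $\Gamma$. Passing to fundamental groups in Claim \ref{cl:cover} gives $N^\vee\cong A^\vee\cong\Z\Gamma$ as modules. Let $\alpha\colon N\to\Z\Gamma$ be the module map that \eqref{eq:alpha} attaches to a generator of $N^\vee$. Put $N_0=\ker\alpha$ and $L=\alpha(N)\neq0$. Then $N_0=\bigcap_{w\in N^\vee}\ker w$, and
\begin{equation}\label{eq:generates}
\text{every module map }N\to\Z\Gamma\text{ has the form }n\mapsto\alpha(n)r\text{ with }r\in\Z\Gamma.
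\end{equation}

\begin{claim}\label{cl:kernel}
The group $N_0$ is central in $H$, the center of $B$ is $C_r^*(N_0)$, and $N_0\cong C$.
\end{claim}

\begin{clproof}{\ref{cl:kernel}}
Let $Y=\ee(\operatorname{span}_\R N^\vee)\subset\Delta^\circ(N)$ and fix $z\in X^\Gamma$. We first show that $\Psi_z(Y^\times)$ is dense in $\T^\Gamma$ for the product topology. Let $(w_g)_{g\in\Gamma}$ be the $\Z$-basis of $N^\vee$ that corresponds under $\Psi_z$ to the coordinate circles. As the $w_g$ are integer-valued, they are also independent over $\R$. Given a finite set $T\subset\Gamma$, pick $g_0\notin T$ and define
\[
\iota\colon\T^T\to Y^\times,\qquad \iota\big((\ee(t_g))_{g\in T}\big)=\ee\Big(\tfrac12w_{g_0}+\sum_{g\in T}t_gw_g\Big).
\]
This map avoids $1$, since the sum in parentheses never belongs to $N^\vee$. The composition of $\Psi_z\circ\iota$ with the projection onto $\T^T$ induces the identity on $\pi_1(\T^T)$. It has degree one, so it is onto. This proves the density. Consequently the points $z\Psi_z(y)$, with $z\in X^\Gamma$ and $y\in Y^\times$, are dense in $X$, and the representations $\rho_{\chi_zy}$ separate $B$.

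Let $n\in N_0$ and $h\in H$, and put $n'=hnh^{-1}n^{-1}\in N_0$. Every $y\in Y$ is trivial on $N_0$, and the invariant characters $\chi_z$ are trivial on all conjugates of $n'$. So $\rho_{\chi_zy}(v_{n'})=1$ for all such $z$ and $y$, and $n'$ is trivial. Thus $N_0$ is central.

The normal subgroup $H^{\fc}$ is amenable, so it lies in $N$. No nonzero element of $\Z\Gamma$ has a finite orbit, so $\alpha(H^{\fc})=0$ and $H^{\fc}=N_0$. Hence the center of $B$ is $C_r^*(N_0)=C_r^*(C)$, and $N_0\cong C$ by Theorem \ref{thm:quoted}(e).
\end{clproof}

\begin{claim}\label{cl:onto}
We have $L=\Z\Gamma$.
\end{claim}

\begin{clproof}{\ref{cl:onto}}
We check the hypotheses of Lemma \ref{lem:ideal}. Condition (i) follows from \eqref{eq:generates}.

For (ii), let $\beta\colon L\to(\Z/p)\Gamma$ be a module map, and let $\beta_1(n)\in\Z/p$ be the coefficient of the identity in $\beta(\alpha(n))$. The character $\ee(\beta_1/p)$ of $N$ is finitary. By Claim \ref{cl:cover} and Lemma \ref{lem:top}(b), it equals $\ee(\phi)$ for some $\phi\in V(N)$. Then $w=p\phi$ belongs to $N^\vee$ and reduces to $\beta_1$ modulo $p$. So $\alpha_w$, which factors through $L$, gives a lift of $\beta$.

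For (iii), view $\chi\in\widehat{L_\Gamma}$ as an invariant character of $N$ that is trivial on $N_0$. Since $\Gamma$ is free, $H\cong N\rtimes\Gamma$, and so $\rho_\chi$ maps $B$ onto a copy of $C_r^*(\Gamma)$. Lemma \ref{lem:quot}, applied to $G$, gives $z\in X^\Gamma$ with $\rho_\chi(u_a)=z(a)1$ for $a\in A$ and $\ker\rho_\chi=J_z$. The point $z$ depends continuously on $\chi$, by \eqref{eq:diag}. It also determines $\chi$, because $v_n-\chi(n)1\in J_z$. All the $\rho_\chi$ agree on $C_r^*(N_0)=C_r^*(C)$, so $z|_C$ does not depend on $\chi$. We conclude that $\widehat{L_\Gamma}$ injects continuously into a circle.

If $L_\Gamma$ had two independent elements $a_1,a_2$, we could choose additive maps $\phi_i\colon L_\Gamma\to\R$ with $\phi_i(a_j)=\delta_{ij}$. Then $(s,t)\mapsto\ee(s\phi_1+t\phi_2)$ would embed a small square into $\widehat{L_\Gamma}$, and hence into a circle. This is impossible, so (iii) holds.
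\end{clproof}

\noindent By Claims \ref{cl:kernel} and \ref{cl:onto}, the module $N$ is an extension of the free module $\Z\Gamma$ by the trivial module $C$. Hence $N\cong\Z\Gamma\oplus C=A$. As $H/N\cong\Gamma$ is free, we obtain $H\cong A\rtimes\Gamma=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be the free group of rank two. For a set $S$ of primes, put $C_S=\Z[1/p:p\in S]$ and $G_S=(\Z\wr\Gamma)\times C_S$. These groups are countable and nonamenable. By Theorem \ref{thm:wreath}, they are C$^*$-superrigid and not W$^*$-superrigid. The center of $G_S$ is $C_S$, and $S$ is the set of primes $p$ with $pC_S=C_S$. So the $2^{\aleph_0}$ groups $G_S$ are pairwise nonisomorphic.
\end{proof}

\end{document}
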